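# Effective Capacity of Multi-Hop Wireless Communication Systems with Time-Correlated Fading

Claude

*Autonomous unpublished manuscript*

## Abstract

A chain of decode-and-forward hops is considered in which the overflow probability of each buffer must decay at a prescribed exponential rate. Qiao, Gursoy and Velipasalar found the effective capacity of two hops whose fading is independent from block to block. Here, their theorem is extended to any number of hops and to Rayleigh or Rician fading with memory, without Markov assumptions and without any ordering of the mean link rates. One formula is shown to hold in two very different regimes. For continuous Doppler spectra it is a finite convex feasibility problem, and the hops may be correlated. For independent hops with unbounded spectra, as in Clarke's model, it has a closed form: each hop must meet the strictest constraint imposed at or after it. A counterexample shows that the formula does not extend to every bounded spectrum. The two-hop half-duplex problem is also solved, and the gain over the previous expression can be arbitrarily large.

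## I. INTRODUCTION

Real-time traffic tolerates only short queues, while fading makes the rate of a wireless link random. Quality of service (QoS) is therefore usually specified statistically. Following Chang [2], a stationary queue length $Q$ is said to meet the QoS exponent $\theta>0$ if

$$\limsup_{x\to\infty}\frac{\log\Pr\{Q>x\}}{x}\le-\theta. \tag{1}$$

The largest constant arrival rate compatible with (1) is the effective capacity of Wu and Negi [3]. For a single time-correlated Rayleigh link, it was studied in [4].

In [1, Theorem 2], Qiao, Gursoy and Velipasalar determined the effective capacity of two hops with separate exponents at the source and the relay, using the departure-process formula of Chang and Zajic [5]. Their derivation takes the fading to be independent across blocks and across hops, and requires the first hop to have the smaller mean rate. Later work treats delay constraints [6], selection relaying [7] and several sources [8], again in block fading. The possibility of a Markov extension is noted in [7].

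In queueing theory, acyclic networks with independent servers were analyzed in [9], [10] under sample-path large deviation hypotheses, which need not survive passage through a queue [11]. With dependent increments, decay rates are known for two-dimensional reflecting random walks [12], and a variational description is available in higher dimensions [13]. These results do not cover the standard model of mobile fading, due to Clarke [14]. In that model, as we will see, the asymptotic logarithmic moment generating function (LMGF) of the service process is infinite at every positive argument.

In this paper, we treat $N$ hops and fading with memory. We first bound the effective capacity for arbitrary independent stationary hops. We then determine it exactly for unbounded Doppler spectra, for continuous spectra with any correlation among the hops, and for flat spectra with all but countably many bandwidths. Finally, we show that one discontinuity in a bounded spectrum can invalidate the formula. Our treatment of continuous spectra borrows the moving-average approximation of Donsker and Varadhan [15]. That discontinuous spectra can obstruct large deviation principles was observed by Bryc and Dembo [16].

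Section II sets up the model, Section III contains the results, and Section IV concludes. The longer proofs are in the Appendix.

## II. SYSTEM MODEL AND PRELIMINARIES

### A. System Model

Node 1 is the source and receives $R$ bits per block. Node $k$ transmits to node $k+1$ over hop $k$, and node $N+1$ is the destination. With block duration $T$, bandwidth $B$ and fading coefficient $g_k[i]$, hop $k$ can carry

$$C_k[i]=\varphi_k(g_k[i]),\qquad \varphi_k(x)=TB\log_2(1+\mathrm{SNR}_k|x|^2) \tag{2}$$

bits in block $i$. The function $\varphi_k$ is Lipschitz and has bounded second derivatives. We assume that $C=(C_1,\dots,C_N)$ is stationary and ergodic, with finite means $\mu_k$. The queue lengths and departures obey

$$D_k[i]=\min\{C_k[i],\,Q_k[i-1]+D_{k-1}[i]\},\qquad Q_k[i]=Q_k[i-1]+D_{k-1}[i]-D_k[i], \tag{3}$$

where $D_0\equiv R$.

*Block fading* means that the vectors $g[i]$ are i.i.d. *Gaussian fading* means that $g$ is a constant plus a zero-mean, circularly symmetric, stationary Gaussian process with covariance $\frac1{2\pi}\int_{-\pi}^{\pi}e^{\iota\lambda i}f(\lambda)\,d\lambda$ at lag $i$, where $\iota=\sqrt{-1}$. This includes Rayleigh and Rician fading. The Doppler spectrum $f$ is matrix-valued when several hops are described jointly. Clarke's spectrum is proportional to $(\lambda_D^2-\lambda^2)^{-1/2}$ on $|\lambda|<\lambda_D$. We call a spectrum *unbounded* if its essential supremum is infinite.

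### B. Effective Capacity

For an interval $I$ of blocks, let $S(I)=\sum_{i\in I}C[i]$, and let $A(t)=S((-t,0])$. Define

$$\Lambda(u)=\limsup_{n\to\infty}\frac1n\log\mathbb E\{e^{u\cdot A(n)}\},\qquad u\in\mathbb R^N. \tag{4}$$

This function is convex, and $\Lambda(u)\ge u\cdot\mu$ by Jensen's inequality. Its restriction to the $k$th axis is denoted by $\Lambda_k$. The single-hop effective capacity

$$E_k(\theta)=-\Lambda_k(-\theta)/\theta$$

is continuous and nonincreasing for $\theta>0$.

We use the following form of the Gärtner–Ellis lower bound.

*Theorem 1 ([17, Theorem 2.3.6 and Lemma 2.3.9]):* Let $Y_n$ be random vectors such that $\Psi(w)=\lim\frac1n\log\mathbb E\{e^{w\cdot Y_n}\}$ exists and is finite for all $w$. If $\Psi$ is differentiable at $w$, then for every $\eta>0$,

$$\liminf_{n\to\infty}\frac1n\log\Pr\{|Y_n/n-\nabla\Psi(w)|<\eta\}\ge\Psi(w)-w\cdot\nabla\Psi(w).$$

Next, we solve (3). Put $A_0(t)=Rt$ and $X_k=A_{k-1}-A_k$. An integer vector $t=(t_1,\dots,t_k)$ is *ordered* if $t_1\ge\dots\ge t_k\ge0$. For such $t$, set $t_{k+1}=0$, $I_j=(-t_j,-t_{j+1}]$, and

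$$\Phi(t)=\sum_{j=1}^kX_j(t_j)=\sum_{j=1}^k\big(R|I_j|-S_j(I_j)\big),$$

$$Z_k(t)=\Phi(t)-\max\{\Phi(r):\ r\text{ ordered},\ r\le t,\ r_k=0\}. \tag{5}$$

*Lemma 1:* Let $W_k=Q_1+\dots+Q_k$. If the buffers are empty at time $-n$, then

$$W_k[0]=\max_{t_1\le n}\Phi(t),\qquad Q_k[0]=\max_{t_1\le n}Z_k(t),$$

where the maxima are over ordered vectors.

*Proof:* By (3), $W_k[i]=\max\{W_k[i-1]+R-C_k[i],\,W_{k-1}[i]\}$ with $W_0=0$. Iteration gives the first identity. It also gives $W_{k-1}[0]=\Phi(r^*)$, where $r^*$ maximizes $\Phi$ subject to $r_1\le n$ and $r_k=0$. Hence $Q_k[0]\le Z_k(t)$ when $t$ maximizes $\Phi$. Conversely, for every $t$ with $t_1\le n$, taking coordinatewise maxima and minima gives

$$Q_k[0]\ge\Phi(t\vee r^*)-\Phi(r^*)=\Phi(t)-\Phi(t\wedge r^*)\ge Z_k(t).\qquad\blacksquare$$

Thus $Q_k[0]$ is nondecreasing in $n$ and in $R$, a known kind of monotonicity for fluid networks [18]. The limits as $n\to\infty$, denoted by $Q_k$ and $W_k$, are the stationary backlogs.

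*Definition 1:* Given $\theta_1,\dots,\theta_N>0$, a rate $R\ge0$ is *supported* if every $Q_k$ satisfies (1) with exponent $\theta_k$. Equivalently, $\mathbb E\{e^{\theta Q_k}\}<\infty$ for all $k$ and all $0<\theta<\theta_k$. The effective capacity $R_E$ is the supremum of the supported rates.

*Definition 2:* The service process is *additive* if it has all exponential moments, $\Lambda$ is finite, and for any fixed vectors $u_1,\dots,u_m$,

$$\log\mathbb E\Big\{e^{\sum_lu_l\cdot S(I_l)}\Big\}=\sum_l|I_l|\Lambda(u_l)+o(n) \tag{6}$$

uniformly over consecutive, possibly empty, intervals $I_1,\dots,I_m$ of total length $n$.

Conditions of this type appear in [9], [19]. We do not require $\Lambda$ to be differentiable. Independent additive groups of hops clearly form an additive process together.

## III. EFFECTIVE CAPACITY OF A MULTI-HOP LINK IN CORRELATED FADING CHANNELS

### A. Full-Duplex Relays

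We begin with bounds that hold regardless of the memory of the fading.

*Proposition 1:* If the hops are independent, then

$$\min_{1\le k\le j\le N}E_k(\theta_j)\ \le\ R_E\ \le\ \min_{1\le k\le N}E_k(\theta_k). \tag{7}$$

*Proof:* Let $R$ be below the left side. By Lemma 1 and independence,

$$\mathbb E\{e^{\theta_jQ_j}\}\le\mathbb E\{e^{\theta_jW_j}\}\le\prod_{k\le j}\sum_{n\ge0}\mathbb E\{e^{\theta_j(Rn-A_k(n))}\}<\infty.$$

Conversely, let $R$ be supported. Lemma 1 gives $Q_k\ge Rn-A_k(n)-W_{k-1}$, where $W_{k-1}$ is finite and independent of hop $k$. Hence $\mathbb E\{e^{\theta(Rn-A_k(n))}\}$ is bounded in $n$ for $\theta<\theta_k$. It follows that $R\le E_k(\theta)$, and we let $\theta\uparrow\theta_k$. ∎

*Remark 1:* The bounds coincide when $\theta_1\ge\dots\ge\theta_N$. Case I of [1, Theorem 2] therefore holds for any number of independent stationary ergodic hops.

For general exponents, let $\mathcal T_k(\theta)$ be the polytope of triangular arrays $s=(s_{j,l})_{1\le l\le j\le k}$ with

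$$0\le s_{j,1}\le\dots\le s_{j,j}\le\theta,\qquad s_{j+1,l}\le s_{j,l},\qquad s_{k,k}=\theta.$$

Row $j$ defines the vector

$$u^j(s)=(s_{j,2}-s_{j,1},\ \dots,\ s_{j,j}-s_{j,j-1},\ -s_{j,j},\ 0,\dots,0)\in\mathbb R^N.$$

Call $R$ *feasible at node $k$* if some $s\in\mathcal T_k(\theta_k)$ satisfies

$$s_{j,1}R+\Lambda(u^j(s))\le0,\qquad j=1,\dots,k. \tag{8}$$

For fixed $R$, these constraints are convex. Feasibility is preserved when $R$ decreases. Let

$$R^*=\sup\{R\ge0:\ R\text{ is feasible at every node}\}. \tag{9}$$

*Theorem 2:* The effective capacity of the $N$-hop link is given as follows.

**Case I (unbounded spectra):** Suppose that the hops are independent and that hops $1,\dots,N-1$ have Gaussian fading with unbounded spectra. Hop $N$ is arbitrary. Then

$$R_E=R^*=\min_{1\le k\le N}E_k\Big(\max_{j\ge k}\theta_j\Big). \tag{10}$$

**Case II (additive service):** Suppose that the service process is additive, or that hops $1,\dots,N-1$ form an additive process and hop $N$ is independent of them. Then $R_E=R^*$. Each of the following is additive.

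- **II.a:** Block fading with any joint distribution having finite moments of all orders.
- **II.b:** Jointly Gaussian fading with any continuous spectral density matrix.
- **II.c:** A Gaussian hop whose spectrum is constant on $[-\lambda_D,\lambda_D]$ and zero elsewhere, for all but countably many $\lambda_D\in(0,\pi)$.

*Proof:* See Appendix A.

*Remark 2:* Let $N=2$. By convexity we may take $s_{1,1}=s_{2,1}=s$ at node 2. Thus $R^*$ is the supremum of the rates $R\le E_1(\theta_1)$ for which some $s\in[0,\theta_2]$ satisfies

$$sR+\Lambda_1(-s)\le0,\qquad sR+\Lambda(\theta_2-s,-\theta_2)\le0. \tag{11}$$

Suppose that the hops are independent, that hop 1 falls under either case, and that $\theta_1<\theta_2$. The function $\Lambda_1(u)-\mu_1u$ is convex, nonnegative and zero at the origin. Since $R\le\mu_1$, the expression $sR+\Lambda_1(\theta_2-s)$ is nonincreasing on $[0,\theta_2]$. We may therefore restrict to $s\ge\theta_1$, and obtain

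$$R_E=\max_{\theta_1\le s\le\theta_2}\min\Big\{E_1(s),\ -\frac{\Lambda_1(\theta_2-s)+\Lambda_2(-\theta_2)}{s}\Big\}. \tag{12}$$

For block fading, (12) replaces Cases II and III of [1, Theorem 2] and does not need $\mu_1<\mu_2$.

*Remark 3:* A central finding of [1] is that, with a strong second hop, $\theta_2$ can be raised somewhat above $\theta_1$ while $R_E$ stays at $E_1(\theta_1)$. By (12), this persists for continuous spectra. Under Clarke's model, however, $R_E=\min\{E_1(\theta_2),E_2(\theta_2)\}$ whenever $\theta_2\ge\theta_1$, no matter how large $\mathrm{SNR}_2$ is. The reason is that a spectral singularity allows a fade to be followed by a very strong channel at no cost in the exponent. The source backlog is then moved to the relay almost intact. This is an asymptotic statement, and we make no claim about the buffer sizes at which it becomes visible.

*Remark 4:* The upper bound in (7) can fail for dependent hops. If $g_1=g_2$ and $\mathrm{SNR}_2\ge\mathrm{SNR}_1$, then $Q_2=0$ and $R_E=E_1(\theta_1)$ for every $\theta_2$. This corresponds to $s=0$ in (11).

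### B. Half-Duplex Relay

Let $N=2$. The source uses the first fraction $\tau$ of each block and the relay uses the rest, so the service processes are $\tau C_1$ and $(1-\tau)C_2$. The effective capacity now includes optimization over the constant $\tau$.

*Theorem 3:* Suppose that the hops are independent and that hop 1 is additive or is Gaussian with an unbounded spectrum.

**Case I:** If $\theta_1\ge\theta_2$, or if the spectrum of hop 1 is unbounded, then

$$R_E=\sup_{0<\tau<1}\min\big\{\tau E_1(\tau\max\{\theta_1,\theta_2\}),\ (1-\tau)E_2((1-\tau)\theta_2)\big\}.$$

**Case II:** Otherwise,

$$R_E=\sup_{0<\tau<1}\ \max_{\theta_1\le s\le\theta_2}\min\Big\{\tau E_1(\tau s),\ -\frac{\Lambda_1(\tau(\theta_2-s))+\Lambda_2(-(1-\tau)\theta_2)}{s}\Big\}. \tag{13}$$

*Proof:* Time sharing changes only the constant factor in each $\varphi_k$, on which none of our arguments depends. Apply (7), (10) and (12) for each $\tau$. ∎

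*Remark 5:* For $\theta_1<\theta_2$, the expression in [1, Theorem 3] is (13) restricted to $s=\theta_1$ and $\tau<\tau_0=\mu_2/(\mu_1+\mu_2)$. Either restriction alone can lose an unbounded factor.

To see this, take block fading with $C_2\equiv1$, and let $C_1$ equal $M$ with probability $p=M^{-1/2}$ and 1 otherwise. With $\tau=1/2$, the rate $1/2$ is carried with empty buffers. On the other hand, the first term in (13) is at most $\tau-\theta_1^{-1}\log(1-p)$. As $M\to\infty$, we have $\tau_0\to0$. Also, at $s=\theta_1$ the second term is nonnegative only if $\tau(\theta_2-\theta_1)M\le\theta_2+\frac12\log M$. Under either restriction, the rate therefore tends to zero.

### C. A Counterexample

Since the same formula covers continuous and unbounded spectra, one might expect it to hold for every spectrum. It does not.

*Theorem 4:* There is a two-hop link with $R_E<R^*$ in which the second hop is unfaded and the first is Rician, with a bounded spectrum that is continuous except at $\lambda=0$.

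*Proof:* See Appendix B.

## IV. CONCLUSION

We have determined the effective capacity of multi-hop links for block fading, for continuous Doppler spectra, for almost all flat spectra, and for unbounded spectra such as Clarke's. In the last case, the effective capacity is the smallest value that the single-hop effective capacities of independent hops permit. We have also found the optimal constant time sharing for a half-duplex relay, and shown that the formula fails for some bounded spectra.

Three situations are not covered: dependent hops with unbounded spectra, chains in which both types of spectra occur before the last hop, and Rayleigh fading with a general bounded discontinuous spectrum. We have not shown that the upper limit in (4) is a limit under Clarke's model, and our results do not need this.

## APPENDIX

### A. Proof of Theorem 2

**Case I.** We use a standard consequence of the Cameron–Martin change of measure.

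*Lemma 2:* Let $g$ be a Gaussian hop with nonzero spectrum $f$. Let $a$ be a deterministic sequence with Fourier transform $\hat a$, and suppose that $\frac1{2\pi}\int|\hat a|^2/f\le\nu$, where $0/0=0$. If $Y\ge0$ depends on finitely many blocks and $p>1$, then

$$\mathbb E\{Y(g+a)\}\le\big(\mathbb E\{Y(g)^p\}\big)^{1/p}e^{\nu/(p-1)}. \tag{14}$$

The function $Y$ may also depend on other independent hops. If several independent hops are shifted, their values of $\nu$ add.

*Proof:* Restrict $a$ to a finite window containing these blocks, and let $K$ be the covariance matrix there, which is positive definite. The Cauchy–Schwarz inequality in the frequency domain gives $|v^*a|^2\le\nu\,v^*Kv$ for all $v$. Hence $\nu_0=a^*K^{-1}a\le\nu$. The log-likelihood ratio of $g+a$ with respect to $g$ is normal with mean $-\nu_0$ and variance $2\nu_0$. The likelihood ratio thus has $L^q$ norm $e^{(q-1)\nu_0}$. Apply Hölder's inequality with $q=p/(p-1)$. ∎

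Let $R$ be supported and fix $k<j$. In view of Proposition 1, the formula for $R_E$ follows once we prove $R\le E_k(\theta_j)$.

*Moving a backlog.* Fix $\epsilon>0$ and put $m=\lceil\epsilon n\rceil$. Consider an interval $F$ of $n$ blocks, followed by intervals $B_k,\dots,B_{j-1}$ of $m$ blocks each. Their union $B'=B_k\cup\dots\cup B_{j-1}$ ends at time 0. Start the system empty just before $F$, and let $\tilde Q_j\le Q_j$ be the backlog of node $j$ at time 0.

Let $V$ be the total backlog of nodes $1,\dots,k-1$ at the end of $F$. At that time, node $k$ holds at least $y=(Rn-S_k(F)-V)^+\le Rn$ bits. Suppose that

$$S_l(B_l)\ge Rn,\qquad l=k,\dots,j-1. \tag{15}$$

During $B_l$, node $l$ either empties at some time or sends $S_l(B_l)\ge y$ bits. By induction on $l$, it sends at least $y$ bits between the end of $F$ and the end of $B_l$. Therefore (15) implies

$$\tilde Q_j\ge Rn-S_k(F)-V-S_j(B'). \tag{16}$$

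*Enforcing (15) by a shift.* Choose $\alpha>0$ with $\epsilon\varphi_l(\alpha)>2R$ for $k\le l<j$, and fix $M>0$. The set $G_l=\{f_l\ge M\}$ has positive measure. Fejér means of an integrable function converge to it almost everywhere, so there is $\omega_l\in G_l$ at which the Fejér means of the indicator of $G_l^c$ tend to zero.

Let $b_l[i]=\alpha e^{\iota\omega_li}$ on $B_l$ and zero elsewhere, and define $a_l$ by $\hat a_l=\hat b_l\mathbf 1_{G_l}$. Since $|\hat b_l|^2$ is $\alpha^2m$ times the Fejér kernel centered at $\omega_l$,

$$\|a_l-b_l\|_2^2=o(n),\qquad\frac1{2\pi}\int\frac{|\hat a_l|^2}{f_l}\le\frac{\alpha^2m}{M}. \tag{17}$$

By (17), the Lipschitz property and the Cauchy–Schwarz inequality, using $a_l$ instead of $b_l$ as a shift changes any service total in our window by at most a deterministic $o(n)$.

For $i\in B_l$, one of the two numbers $|g_l[i]\pm b_l[i]|$ is at least $\alpha$. Hence, for every realization, there is a sign $\sigma_l$ such that $g_l+\sigma_la_l$ provides service at least $m\varphi_l(\alpha)/2-o(n)\ge Rn$ on $B_l$. These shifts change $S_k(F)$ by $o(n)$, and they affect neither $V$ nor hop $j$. Summing over all sign choices and using (16), we obtain, for large $n$ and $\theta>0$,

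$$\sum_\sigma e^{\theta\tilde Q_j(g+\sigma a)}\ge e^{\theta(Rn-S_k(F)-V-S_j(B'))-o(n)},$$

where the right side is evaluated at the unshifted fading.

Take $\theta<\theta_j$ and $p>1$ with $p\theta<\theta_j$. We take expectations, applying Lemma 2 on the left, and independence and Jensen's inequality on the right. Since $V$ is stochastically smaller than $W_{k-1}$,

$$2^N\big(\mathbb E\{e^{p\theta Q_j}\}\big)^{1/p}e^{\frac{N\alpha^2m}{(p-1)M}}\ge\mathbb E\{e^{\theta(Rn-A_k(n))}\}\;\mathbb E\{e^{-\theta W_{k-1}}\}\;e^{-\theta\mu_jNm-o(n)}.$$

The expectations involving $Q_j$ and $W_{k-1}$ are finite positive constants. Consequently,

$$\theta R+\Lambda_k(-\theta)\le\theta\mu_jN\epsilon+\frac{N\alpha^2\epsilon}{(p-1)M}.$$

Letting $M\to\infty$, then $\epsilon\to0$, and then $\theta\uparrow\theta_j$ gives $R\le E_k(\theta_j)$.

*Evaluating $R^*$.* For $l<N$ and $u>0$, apply the same two shifts to $Y=e^{uS_l(B_l)/2}$ with $p=2$. This yields $\Lambda_l(u)\ge u\varphi_l(\alpha)/2-2\alpha^2/M$ for all $\alpha$ and $M$, so $\Lambda_l(u)=\infty$. By independence and Jensen's inequality, $\Lambda$ is infinite whenever one of its first $N-1$ arguments is positive.

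Every row in (8) must therefore be constant. The last row equals $\theta_k$, which forces all entries to equal $\theta_k$. Feasibility at node $k$ now reads $R\le\min_{j\le k}E_j(\theta_k)$, and (10) follows.

**Case II.** We first assume that the whole service process is additive. For any $v\in\mathbb R^N$, with $v_0=R$, summation by parts gives

$$s_{j,1}R+u^j(s)\cdot v=\sum_{l\le j}s_{j,l}(v_{l-1}-v_l). \tag{18}$$

*Achievability.* We claim that for every $s\in\mathcal T_k(\theta)$ and every ordered $t$,

$$\theta Z_k(t)\le\sum_{j=1}^k\big(s_{j,1}R|I_j|+u^j(s)\cdot S(I_j)\big). \tag{19}$$

We have $s=\int_0^\theta\mathbf 1\{s>y\}\,dy$ entrywise, and each layer belongs to $\mathcal T_k(1)$. It suffices to treat such a zero-one array.

Its column $l$ has ones exactly in rows $l,\dots,m_l$, where $m_l\ge l-1$ and $m_1\le\dots\le m_k=k$. Hence $r_l=t_{m_l+1}$ defines a vector admissible in (5). By (18), the right side of (19) telescopes to $\sum_l(X_l(t_l)-X_l(r_l))=\Phi(t)-\Phi(r)\ge Z_k(t)$. This proves the claim.

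Now let $R<R'<R^*$, so that $R'$ is feasible at every node. If $v$ is a subgradient of $\Lambda$ at 0, the last row of (8) at node $k$ gives

$$\theta_kv_k\ge s_{k,1}R'+\sum_{l<k}(s_{k,l+1}-s_{k,l})v_l.$$

The coefficients on the right are nonnegative and sum to $\theta_k$. By induction, $v_k\ge R'$ for all $k$. The directional derivative formula for convex functions gives $E_k(0+)=\min_{v\in\partial\Lambda(0)}v_k>R$.

Consequently, the array with all entries equal to a small $\epsilon>0$ satisfies (8) strictly at rate $R$. Mix it with a feasible array. By convexity, for every $\theta\in(\epsilon,\theta_k)$ we obtain $s\in\mathcal T_k(\theta)$ for which all left sides of (8) are at most some $-\delta<0$. Lemma 1, (19) and (6) then give

$$\mathbb E\{e^{\theta Q_k}\}\le\sum_{t\text{ ordered}}e^{-\delta t_1+o(t_1)}<\infty. \tag{20}$$

Thus $R$ is supported.

*Converse.* Suppose that $R$ is infeasible at node $k$. At each point $w$ where $\Lambda$ is differentiable, put $v(w)=\nabla\Lambda(w)$ and $J(w)=w\cdot v(w)-\Lambda(w)\ge0$. Such points are dense and the gradients are locally bounded, so

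$$\Lambda(u)=\sup_w\{u\cdot v(w)-J(w)\}.$$

Hence, at each $s\in\mathcal T_k(\theta_k)$, one of the affine functions

$$s\mapsto s_{j,1}R+u^j(s)\cdot v(w)-J(w)$$

is positive. By compactness, finitely many pairs $(j,w)$ suffice. By the minimax theorem, a combination of these functions with positive weights $T_{j,w}$ is positive on all of $\mathcal T_k(\theta_k)$.

Adding terms of small weight and rescaling, we may assume that $T_j=\sum_wT_{j,w}$ is positive for every $j$ and that $T_k=1$. Put

$$v^j=\frac1{T_j}\sum_wT_{j,w}v(w),\qquad v^j_0=R,\qquad J=\sum_{j,w}T_{j,w}J(w).$$

By (18),

$$q:=\min_{s\in\mathcal T_k(1)}\sum_{j=1}^kT_j\sum_{l\le j}s_{j,l}(v^j_{l-1}-v^j_l)>\frac{J}{\theta_k}. \tag{21}$$

Let $\tau_j=T_j+\dots+T_k$ and $\tau_{k+1}=0$. Let $a=(a_0,\dots,a_N)$ be the continuous path with $a(0)=0$ and slope $v^j$ on $(\tau_{j+1},\tau_j)$. Write $x_l=a_{l-1}-a_l$.

Consider real numbers $r_1\ge\dots\ge r_k=0$ with $r_l\le\tau_l$. For $l\le j$, let $s_{j,l}$ be the fraction of $(\tau_{j+1},\tau_j)$ lying to the right of $r_l$. This array belongs to $\mathcal T_k(1)$, so

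$$\sum_{l=1}^k\big(x_l(\tau_l)-x_l(r_l)\big)=\sum_jT_j\sum_{l\le j}s_{j,l}(v^j_{l-1}-v^j_l)\ge q. \tag{22}$$

We next show that, for every $\epsilon>0$,

$$\Pr\Big\{\max_{0\le l\le N}\ \sup_{0\le\tau\le\tau_1}\big|A_l(\lfloor n\tau\rfloor)/n-a_l(\tau)\big|\le\epsilon\Big\}\ge e^{-nJ-o(n)}. \tag{23}$$

Divide each $(\tau_{j+1},\tau_j)$ into $M$ equal parts, and divide each part into cells of lengths $T_{j,w}/M$, labeled by $w$. The path with slope $v(w)$ on the cells labeled $w$ is within $O(1/M)$ of $a$.

By (6), the increments of $A(\lfloor n\,\cdot\rfloor)$ over the cells have joint limiting LMGF $\sum_{\text{cells}}|\text{cell}|\,\Lambda(u_{\text{cell}})$. This function is differentiable at the vector of labels. By Theorem 1, the increments divided by $n$ lie within any prescribed distance of $|\text{cell}|\,v(w)$ with probability at least $e^{-nJ-o(n)}$. Each $A_l$ is nondecreasing, so closeness at the cell endpoints implies uniform closeness up to $O(1/M)$. Taking $M$ large proves (23).

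Put $t^n_j=\lfloor n\tau_j\rfloor$. On the event in (23), inequality (22) gives $Z_k(t^n)\ge n(q-4k\epsilon)$. By (21), there is $\delta>0$ such that, for all $\theta<\theta_k$ sufficiently close to $\theta_k$,

$$\mathbb E\{e^{\theta Z_k(t^n)}\}\ge e^{\delta n}\quad\text{for all large }n. \tag{24}$$

Since $Q_k\ge Z_k(t^n)$, the rate $R$ is not supported. Hence $R_E=R^*$.

*An arbitrary independent last hop.* Form an auxiliary system by replacing $C_N$ with the constant $c=E_N(\theta_N)$. It is additive, and it has the same first $N-1$ queues. It also has the same $R^*$, because hop $N$ enters (8) only through the summand $\Lambda_N(-\theta_N)$.

The true $Z_N(t)$ is the auxiliary one plus the independent term $ct_N-A_N(t_N)$. For $\theta<\theta_N$,

$$\limsup_{n\to\infty}\frac1n\log\mathbb E\{e^{\theta(cn-A_N(n))}\}=\theta\,(c-E_N(\theta)).$$

This quantity is nonpositive, so (20) remains valid. It tends to zero as $\theta\uparrow\theta_N$, and $t^n_N=n$. Therefore (24) remains valid along a subsequence, with $\delta/2$ in place of $\delta$. Both directions follow.

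**II.a** is immediate from the independence of the blocks.

**II.b.** Write $\psi(Y)=\log\mathbb E\{e^Y\}$ and $Y=\sum_lu_l\cdot S(I_l)$. It suffices to find, for each $\delta>0$, numbers $c_l$ not depending on the intervals such that

$$\Big|\psi(Y)-\sum_l|I_l|c_l\Big|\le K'\delta n\quad\text{for all large }n, \tag{25}$$

with $K'$ independent of $\delta$. Indeed, taking only $I_l$ nonempty then shows that $|c_l-\Lambda(u_l)|\le K'\delta$, and (6) follows.

We use two estimates. First, suppose that a zero-mean circular Gaussian vector $x\in\mathbb C^D$ has covariance at most $\sigma^2$ times the identity. Adding an independent Gaussian vector to reach that covariance, and using Jensen's inequality, gives

$$\psi\Big(\beta\sum_d|x_d|\Big)\le D\,\psi(\beta\sigma|\xi_0|),\qquad \xi_0\sim\mathcal{CN}(0,1),\ \beta\ge0. \tag{26}$$

Second, for $0<\delta<1$, Hölder's inequality gives

$$\psi(Y)\le(1-\delta)\psi(Y')+\tfrac\delta2\psi(2Y')+\tfrac\delta2\psi\big(2(Y-Y')/\delta\big).$$

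Using also $-\psi(Y')\le\psi(|Y'|)$ and the symmetry between $Y$ and $Y'$, we find that

$$\max\big\{\psi(2|Y|),\ \psi(2|Y'|),\ \psi(2|Y-Y'|/\delta)\big\}\le Kn\ \Longrightarrow\ |\psi(Y)-\psi(Y')|\le2K\delta n. \tag{27}$$

Represent the zero-mean part of $g$ as white noise passed through a filter with the continuous response $f^{1/2}$. Let $g'$ be obtained from the same noise and mean using a trigonometric polynomial within $\eta\le1$ of $f^{1/2}$, uniformly in operator norm. Let $Y'$ be computed from $g'$.

By (26) and the Lipschitz property, there is $K\ge1$, independent of $\eta$ and $\delta$, such that $\psi(2|\cdot|)\le Kn$ for $Y$, $Y'$ and all their subsums. The spectrum of $g-g'$ has norm at most $\eta^2$. For small $\eta$, (26) therefore gives $\psi(2|Y-Y'|/\delta)\le Kn$, and (27) applies.

The process $g'$ is a finite moving average, hence $d$-dependent for some $d$. In each $I_l$, place $\lfloor|I_l|/(b+d)\rfloor$ consecutive segments of length $b+d$. Keep only the first $b$ blocks of each segment, and call the resulting sum $Y''$. At most $nd/b+m(b+d)$ blocks are discarded. By (26), $\psi(2|Y'-Y''|/\delta)\le Kn$ once $b$, and then $n$, are large, so (27) applies again.

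The retained pieces are independent, and within each $I_l$ they are identically distributed. Thus $\psi(Y'')=\sum_l|I_l|c_l+O(1)$ for suitable $c_l$. This proves (25) with $K'=5K$.

**II.c.** Let $\psi_f$ and $\Lambda_f$ refer to a single hop with spectrum $f$, and let $P(f)=\frac1{2\pi}\int f$. Enlarging $f$ amounts to adding an independent zero-mean Gaussian process $e$. Since $\varphi$ has bounded second derivatives, $|\mathbb E\varphi(x+e[i])-\varphi(x)|\le H\,\mathbb E|e[i]|^2$ for a constant $H$. Jensen's inequality in $e$ shows that

$$\psi_f(Y)+HP(f)\sum_l|u_l||I_l| \tag{28}$$

is nondecreasing in $f$. So is $\tilde\Lambda_f(u)=\Lambda_f(u)+HP(f)|u|$.

Let $f_\lambda=h\mathbf 1_{[-\lambda,\lambda]}$. For rational $h>0$ and rational $u$, the monotone function $\lambda\mapsto\tilde\Lambda_{f_\lambda}(u)$ has countably many discontinuities. Take $\lambda_D$ outside the union of these sets.

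For small $\eta$, there is a continuous spectrum between $f_{\lambda_D-\eta}$ and $f_{\lambda_D}$, and another between $f_{\lambda_D}$ and $f_{\lambda_D+\eta}$. By II.b and monotonicity, the value of (28) at $f_{\lambda_D}$ lies, up to $o(n)$, between the two sums $\sum_l|I_l|\tilde\Lambda_{f_{\lambda_D\pm\eta}}(u_l)$. Letting $\eta\to0$ proves (6) for rational $h$ and $u_l$.

For real values, choose rational approximations so close that (27) applies, which is possible by (26). This gives (25) and completes the proof. ∎

### B. Proof of Theorem 4

Let $n_j=2^{2^j}$ for $j\ge1$, let $0<\eta\le0.01$, and let $\rho$ be a continuous probability density on $\mathbb R$ supported in $[-1,1]$. Let $\xi$ be a zero-mean Gaussian fading process with spectrum

$$f=\sum_jf_j,\qquad f_j(\lambda)=\frac{8\pi}{3\eta}\,\rho\Big(\frac{n_j\lambda-1}{\eta}\Big).$$

The peaks $f_j$ have disjoint supports and powers $4/(3n_j)$. Thus $f$ is bounded, and it is continuous except at 0.

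Put $g_1=1+\epsilon\xi$, $c=\varphi_1(1)$ and $\gamma=\epsilon\varphi_1'(1)>0$, where the derivative is along the real axis. Then

$$C_1[i]=c+\gamma Y[i],\qquad |Y[i]-\mathrm{Re}\,\xi[i]|\le H\epsilon|\xi[i]|^2 \tag{29}$$

for a constant $H$. Choose

$$C_2\equiv c,\qquad R=c-\gamma/2,\qquad\theta_1=1/\gamma,\qquad\theta_2=2/\gamma.$$

We show that $R_E\le R<R^*$ when $\eta$, and then $\epsilon$, are small.

*The value of the formula.* We have

$$\frac1t\mathrm{Var}\Big(\sum_{i=1}^t\mathrm{Re}\,\xi[i]\Big)=\frac1{4\pi}\int\frac{1-\cos\lambda t}{t(1-\cos\lambda)}f(\lambda)\,d\lambda.$$

Since $\max_{y>0}(1-\cos y)/y=0.7246\ldots$, peak $j$ contributes at most $\frac23\cdot\frac{1.45}{0.99}+o(1)$ as $j\to\infty$, uniformly in $t$. It also contributes $O(\min\{t/n_j,n_j/t\})$. As $t\to\infty$, all peaks but one therefore contribute $o(1)$ in total, and the upper limit is below $0.98$.

Moreover, $\mathbb E\{e^{\beta\sum_{i=1}^t|\xi[i]|^2}\}\le(1-\beta\|f\|_\infty)^{-t}$ for $0\le\beta<1/\|f\|_\infty$. By (29) and Hölder's inequality, the LMGF of $Y$, defined as in (4), satisfies $\Lambda_Y(\pm1)<1/2$ for small $\epsilon$.

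At $s=\theta_1$, the two left sides in (11) are $\Lambda_Y(-1)-\frac12$ and $\Lambda_Y(1)-\frac12$. Both are negative, and the first inequality also gives $R<E_1(\theta_1)$. Hence $R<R^*$.

*Overflow at the relay.* Let $n=n_j$, and define a shift by $\hat a=1.8\,nf_j$. Then

$$\frac1{2\pi}\int\frac{|\hat a|^2}{f}=4.32\,n,\qquad |a[i]|\le2.4,\qquad\mathrm{Re}\,a[i]=2.4\cos(i/n)+O(\eta)\quad(|i|\le5n).$$

Replace $\xi$ by $\xi+a$. By the ergodic theorem and (29), with probability tending to one we have, uniformly for $0\le\tau\le3\pi/2$,

$$\frac{X_1(\lfloor n\tau\rfloor)}{\gamma n}=-\frac\tau2-2.4\sin\tau+O(\eta+\epsilon),\qquad\frac{X_2(\lfloor n\tau\rfloor)}{\gamma n}=2.4\sin\tau+O(\eta+\epsilon).$$

The implied constants do not depend on $\eta$ or $\epsilon$, because $\mathbb E|\xi[i]|^2<1$.

The function $-\tau/2-2.4\sin\tau$ is nonpositive on $[0,\pi]$ and positive at $3\pi/2$. Its maximizer $\tau_1$ on $[0,3\pi/2]$ therefore exceeds $\pi$. With $t=(\lfloor n\tau_1\rfloor,\lfloor n\pi/2\rfloor)$, we obtain

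$$Z_2(t)=X_2(t_2)+X_1(t_1)-\max_{0\le r\le t_1}X_1(r)\ge\gamma n\,(2.4-O(\eta+\epsilon))>2.3\,\gamma n.$$

Apply Lemma 2 with $p=25$ to the indicator of this event. For the original process and all large $j$,

$$\Pr\{Q_2>2.3\,\gamma n_j\}\ge2^{-25}e^{-4.5\,n_j}.$$

The constraint (1) with exponent $\theta_2$ would require this probability to be at most $e^{-4.6\,n_j+o(n_j)}$. Hence $R$ is not supported. By the monotonicity in Lemma 1, no larger rate is supported either, and $R_E\le R<R^*$. ∎
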